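\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Inhomogeneous functionals of Euler schemes for ergodic diffusions: A short proof of the moderate deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ganguly and Sundar proved a process-level moderate deviation principle for time-dependent, unbounded functionals of the Euler scheme of an ergodic diffusion. We give a short proof of their theorem that uses no controlled processes. It rests on one It\^o formula with a pathwise remainder, applied to three test functions. The proof allows larger steps than the original one. An appendix shows that, with the original step size, the Riemann sum version needs no spatial regularity of the integrand.

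\medskip\noindent
{\bf AMS subject classifications:} 60F10, 60H10, 60H35, 65C30.

\medskip\noindent
{\bf Keywords:} moderate deviations, Euler scheme, ergodic diffusions, Poisson equation, exponential martingales.
\end{abstract}

\section{Introduction}

Let $X$ be an ergodic diffusion in $\R^d$, with invariant distribution $\pi$, that solves
\begin{equation}\label{sde}
dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad X(0)=x_0,
\end{equation}
for a Brownian motion $W$ in $\R^m$. Put $a=\sigma\sigma^T$, so that the generator is
\[
\LL\varphi=D\varphi\, b+\tfrac12\tr(aD^2\varphi).
\]
Integrals against $\pi$ are commonly computed by averaging along an Euler approximation of $X$ with a small step $h$, run for a long time $T/\eps$. The error of such an average is typically of order $\sqrt\eps$. A moderate deviation principle (MDP) gives the exponential decay rate of the probability of an error of order $\delta$, where $\sqrt\eps\ll\delta\ll1$.

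The main theorem of Ganguly and Sundar \cite[Theorem 2.10]{GS} is such a principle on path space. It allows H\"older coefficients, an unbounded drift, and an unbounded integrand $f(t,x)$ that depends on time. Their proof, the only one we know, uses the weak convergence method. It introduces a controlled Euler scheme through a variational formula, bounds the moments of that scheme on two time grids, identifies the limits of its occupation measures, and proves the two Laplace bounds separately.

We work with the Euler scheme itself. In It\^o's formula for the scheme, the discretization error is bounded pathwise by a small multiple of a single random variable, $\int_0^TR(s)^2ds$. We use this formula three times.
\begin{enumerate}
\item For a Lyapunov function, it shows that $\int_0^TR^2ds$ is bounded by a constant outside an event of probability $O(e^{-c/\eps})$. Such events do not affect moderate deviations, so the error estimates become deterministic.
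\item For a time average of the solution of $\LL u=-f$, it replaces the functional by a continuous martingale. The averaging removes the need for a second grid.
\item For a smooth compactly supported function, supplied by the Hahn--Banach theorem, it shows that the quadratic variation of this martingale is almost deterministic.
\end{enumerate}
The martingale then has an asymptotically Gaussian Laplace transform, and the G\"artner--Ellis theorem gives both bounds at once.

The reduction of an MDP to a martingale through the Poisson equation is classical. For diffusions without discretization it was carried out by Liptser and Spokoiny \cite{LS} and by Guillin and Liptser \cite{GL1,GL2}, and these works are the closest to ours in method. Our Lemma \ref{lem:good} is an Euler analogue of the Lyapunov estimate in the appendix of \cite{GL2}. Lemma \ref{lem:mart} is an elementary case of the martingale MDPs of Puhalskii \cite{Pu} and Dembo \cite{De}, and we include its proof. The Lyapunov function and the length of the averaging window are both suggested by \cite{GS}.

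In \cite{GL1,GL2} the quadratic variation is handled by truncating and solving a second Poisson equation. For the Euler scheme, that route would call for second derivative estimates on the new solution. We use a one-sided inequality instead. The duality behind it is familiar from ergodic optimization and from the auxiliary function method for time averages; see Tobasco, Goluskin and Doering \cite{TGD}.

Among related results, Guillin \cite{Gu} treats bounded inhomogeneous functionals of Markov processes. Lu, Tan and Xu \cite{LTX} and Fan, Hu and Xu \cite{FHX} obtain Cram\'er-type estimates for Euler averages with additive noise and smooth time-independent integrands. Jin \cite{Jin} proves a large deviation principle (LDP) for backward Euler averages of bounded Lipschitz functions. None of these results contains the theorem considered here.

Section \ref{sec:frame} states the theorem and the standard facts that we quote. Section \ref{sec:rate} rewrites the rate function. Sections \ref{sec:est} and \ref{sec:avg} contain the estimates, and Section \ref{sec:ldp} completes the proof. The Appendix treats Riemann sums of irregular integrands. No result of \cite{GS} is used.

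\medskip\noindent
{\em Notation:} $D$ and $D^2$ denote derivatives in $x$, and bounds on $D^2$ are understood almost everywhere. We write $\|\xi\|_T=\sup_{t\le T}\|\xi(t)\|$, and $[N]$ for the quadratic variation matrix of $N$. The positive constants $C,c$ may change from line to line and never depend on $\eps$. All estimates are for sufficiently small $\eps$.

\section{Framework and prerequisites}\label{sec:frame}

\subsection{Setting and main result}

Fix $T>0$ and $\alpha,\nu\in(0,1]$, and define the weights
\[
w(x)=(1+\|x\|^2)^{\alpha/2},\qquad V(x)=(1+\|x\|^2)^{(1+\alpha)/2}.
\]
Note that $w$ is $1$-Lipschitz and that $1\le w^2\le V$.

\begin{condition}\label{c:coef}
The coefficients $b$ and $\sigma$ are globally $\nu$-H\"older, and $\|b\|\le Cw$. There are $\gamma,\lambda_1,\lambda_2>0$ such that $\lambda_1I\le a\le\lambda_2I$ and $\langle x,b(x)\rangle\le-\gamma\|x\|^{1+\alpha}$ for all large $\|x\|$.
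\end{condition}

Under this condition the martingale problem for $\LL$ on $C_c^\infty(\R^d)$ is well posed \cite[Chapter 10]{SV}. Its semigroup $(P_s)$ has a unique invariant distribution $\pi$, which has moments of all orders \cite{PV} and a Lebesgue density \cite{BKR}.

\begin{assumption}\label{a:f}
The function $f:[0,T]\times\R^d\to\R^n$ is measurable and has polynomial growth in $x$, uniformly in $t$. For all $s,t,x$,
\[
\pi(f(t,\cdot))=0,\qquad \|f(t,x)-f(s,x)\|\le C|t-s|^{1/2}w(x)^2 .
\]
\end{assumption}

By \cite[Theorem 1]{PV}, the function $u(t,x)=\int_0^\infty P_sf(t,\cdot)(x)\,ds$ is well defined. For each $t$ it is continuous in $x$, belongs to $W^{2,p}_{loc}$ for every $p>1$, and solves $\LL u(t,\cdot)=-f(t,\cdot)$ almost everywhere. As in \cite{GS}, the growth of $u$ is a hypothesis of the theorem.

\begin{condition}\label{c:u}
There is $\theta\in(0,\frac12]$ such that, for all $s,t\le T$,
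\begin{gather*}
\|u(t,\cdot)\|\le CV^{1/2},\qquad \|Du(t,\cdot)\|\le Cw^{1-\theta},\qquad \|D^2u(t,\cdot)\|\le Cw,\\
\|u(t,\cdot)-u(s,\cdot)\|\le C|t-s|^{1/2}w^2,\qquad
\|Du(t,\cdot)-Du(s,\cdot)\|\le C|t-s|^{1/2}w .
\end{gather*}
\end{condition}

In particular, $u$ and $Du$ are jointly continuous. Let $\delta=\delta(\eps)$ satisfy
\[
\delta\to0,\qquad \beta:=\eps/\delta^2\to0\qquad\text{as }\eps\to0 .
\]
Given a step $\Delta=\Delta(\eps)$, put $h=\Delta/\eps$, $t_k=k\Delta$, and $\varrho(s)=t_k$ for $s\in[t_k,t_{k+1})$. The Euler scheme $Z=Z^\eps$ for the accelerated process $X(\cdot/\eps)$ is
\begin{equation}\label{euler}
Z(t)=x_0+\frac1\eps\int_0^tb(\hat Z(s))\,ds+\frac1{\sqrt\eps}\int_0^t\sigma(\hat Z(s))\,dW(s),
\qquad \hat Z(s)=Z(\varrho(s)).
\end{equation}
We study the integral functional and the Riemann sum
\[
\Xi_\eps(t)=\int_0^tf(s,Z(s))\,ds,\qquad \Xi^R_\eps(t)=\int_0^tf(\varrho(s),\hat Z(s))\,ds .
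\]
Writing $f_t=f(t,\cdot)$, define the asymptotic covariance and the rate function by
\begin{align}
M_f(t)&=\int_{\R^d}\int_0^\infty\big[f_t\,(P_sf_t)^T+(P_sf_t)\,f_t^T\big]\,ds\,d\pi,\label{Mdef}\\
I_f(\xi)&=\inf\Big\{\frac12\int_0^T\|\phi\|^2ds:\ \phi\in L^2([0,T],\R^n),\ \xi=\int_0^\cdot M_f^{1/2}\phi\,ds\Big\},\label{Idef}
\end{align}
with $\inf\emptyset=\infty$. If $M_f$ is invertible, this is the rate function of \cite{GS}: it equals $\frac12\int_0^T\dot\xi^TM_f^{-1}\dot\xi\,ds$ for absolutely continuous $\xi$ starting at $0$, and is infinite otherwise.

\begin{theorem}\label{main}
Suppose that Condition \ref{c:coef}, Assumption \ref{a:f} and Condition \ref{c:u} hold, and that
\begin{equation}\label{step}
h^{\nu/2}/\delta\to0 .
\end{equation}
Then $\Xi_\eps/\delta$ satisfies the LDP on $C([0,T],\R^n)$ with speed $\beta$ and good rate function $I_f$. That is, for every open set $O$ and every closed set $F$,
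\[
\liminf_{\eps\to0}\beta\log\PP(\Xi_\eps/\delta\in O)\ge-\inf_OI_f,\qquad
\limsup_{\eps\to0}\beta\log\PP(\Xi_\eps/\delta\in F)\le-\inf_FI_f .
\]
The same LDP holds for $\Xi^R_\eps/\delta$ in each of the following cases:
\begin{itemize}
\item[(A)] $f(t,\cdot)$ is $\nu_f$-H\"older uniformly in $t$, where $\nu_f\in(0,1]$, and $h^{\nu_f/2}/\delta\to0$;
\item[(B)] $f(t,\cdot)$ is differentiable and $\|Df(t,\cdot)\|\le Cw$ for all $t$;
\item[(C)] $h/\eps\to0$, with no further assumption on $f$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{main} contains \cite[Theorem 2.10]{GS}, for the following reasons.

(i) That theorem allows any $\alpha>0$, but assumes $\|b(x)\|\le C(1+\|x\|^{\bar\alpha})$ with $\bar\alpha\le\alpha\wedge1$. The recurrence condition gives $\|b(x)\|\ge\gamma\|x\|^\alpha$ for large $\|x\|$, so necessarily $\bar\alpha=\alpha\le1$. In the notation of \cite{GS}, the growth exponents then satisfy $p_1\le(1+\alpha)/2$, $p_2<\alpha$, $\max(p_3,q_2)\le\alpha$ and $\max(q_0,q_1)\le2\alpha$. This gives Assumption \ref{a:f} and Condition \ref{c:u}, with $\theta=\min(\frac12,1-p_2/\alpha)$.

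(ii) The standing step condition there is $h^{\nu/2}/\sqrt\eps\to0$. It forces $\nu>0$, and it implies both \eqref{step} and (C). The weaker condition \eqref{step} is noted in \cite{GS} only for constant $\sigma$.

(iii) Cases (A) and (B) correspond to the two Riemann sum cases of \cite{GS}. In the H\"older case the printed requirement is $\min\{h^{\nu/2}/\sqrt\eps,\,h^{\nu_f/2}/\delta\}\to0$. The context suggests that the maximum is meant, and (A) covers that reading. Taken literally, the requirement adds nothing to the standing step condition, and (C) covers that reading. The Appendix is needed only for (C).
\end{remark}

\subsection{Standard tools}

Call a family of events $A_\eps$ {\em negligible} if $\beta\log\PP(A_\eps)\to-\infty$. Finite unions of negligible families are negligible. Since $\beta/\eps\to\infty$, any family with $\PP(A_\eps)\le Ce^{-c/\eps}$ is negligible. We use four textbook facts.

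\begin{itemize}
\item[(T1)] {\em Exponential martingale inequality.} Let $N$ be a real continuous local martingale with $N(0)=0$, and let $\rho,x>0$. Then $\PP(\sup_{t\le T}\{N(t)-\frac\rho2[N](t)\}\ge x)\le e^{-\rho x}$. Consequently, if $[N](T)\le q$ for a constant $q$, then $\PP(\|N\|_T\ge x)\le2e^{-x^2/(2q)}$.

\item[(T2)] {\em Echeverr\'ia's theorem} \cite[Theorem 4.9.17]{EK}. If a probability measure $\mu$ satisfies $\mu(\LL\varphi)=0$ for all $\varphi\in C_c^\infty(\R^d)$, then the martingale problem for $\LL$ has a stationary solution with marginal $\mu$. In our setting it follows that $\mu=\pi$.

\item[(T3)] {\em G\"artner--Ellis theorem} \cite[Corollary 4.6.14]{DZ}. Let $Y_\eps$ be exponentially tight at speed $\beta$ in a Banach space $E$. Suppose that $\Lambda(\ell)=\lim\beta\log\E e^{\ell(Y_\eps)/\beta}$ exists and is finite and Gateaux differentiable on $E^*$. Then $Y_\eps$ satisfies the LDP with the good rate function $\Lambda^*(\xi)=\sup_\ell\{\ell(\xi)-\Lambda(\ell)\}$.

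\item[(T4)] {\em Exponential equivalence} \cite[Theorem 4.2.13]{DZ}. If $\{\|Y_\eps-Y'_\eps\|>\eta\}$ is negligible for every $\eta>0$, then an LDP with a good rate function passes from $Y_\eps$ to $Y'_\eps$.
\end{itemize}

\section{Other forms of the covariance and the rate function}\label{sec:rate}

Both identities in this section are standard.

\begin{lemma}\label{lem:M}
$M_f(t)=\pi\big((Du\,a\,Du^T)(t,\cdot)\big)$. In particular, $M_f$ is continuous and nonnegative definite.
\end{lemma}

\begin{proof}
Invariance gives $\pi(\LL\varphi)=0$ for $\varphi\in C_c^\infty(\R^d)$. Since $\pi$ has a density and all moments, mollification and cutoff extend this to any $\varphi$ with locally Lipschitz gradient such that $\varphi$, $D\varphi$ and $D^2\varphi$ grow polynomially. Apply it to the entries of $uu^T$, for which
\[
\LL(uu^T)=Du\,a\,Du^T-fu^T-uf^T .
\]
By \eqref{Mdef}, $M_f=\pi(fu^T+uf^T)$, and the formula follows. Dominated convergence gives continuity.
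\end{proof}

An element $\ell$ of $C([0,T],\R^n)^*$ is an $\R^n$-valued measure on $[0,T]$. Put $\psi_\ell(s)=\ell([s,T])$, a function of bounded variation. Integration by parts gives $\ell(\xi)=\int_0^T\psi_\ell^Td\xi$ for every continuous semimartingale $\xi$ starting at $0$. Define
\[
\Lambda(\ell)=\frac12\int_0^T\psi_\ell^TM_f\psi_\ell\,ds .
\]

\begin{lemma}\label{lem:dual}
$\Lambda^*=I_f$.
\end{lemma}

\begin{proof}
The function $I_f$ is convex. Its level sets are compact, being the images of closed balls of $L^2$ under a compact linear map. Its Legendre transform at $\ell$ is
\[
\sup_{\phi\in L^2}\int_0^T\big(\psi_\ell^TM_f^{1/2}\phi-\tfrac12\|\phi\|^2\big)\,ds=\Lambda(\ell).
\]
The Fenchel--Moreau theorem gives the claim.
\end{proof}

\section{Pathwise estimates}\label{sec:est}

Let
\[
\zeta_k=\Delta^{-1/2}\sup_{t_k\le s\le t_{k+1}}\|W(s)-W(t_k)\|,\qquad
R(s)=w(Z(s))+\zeta_k\quad\text{for }s\in[t_k,t_{k+1}).
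\]
The $\zeta_k$ are i.i.d. Their law does not depend on $\eps$, and $\E e^{c\zeta_0^2}<\infty$ for some $c>0$. Write $w_k=w(Z(t_k))$. By \eqref{euler},
\begin{equation}\label{inc}
\|Z(s)-Z(t_k)\|\le C\big(hw_k+\sqrt h\,\zeta_k\big),\qquad t_k\le s\le t_{k+1}.
\end{equation}
For small $h$ the right side is at most $\frac12(w_k+\zeta_k)$. As $w$ is $1$-Lipschitz, it follows that $w_k+\zeta_k\le2R(s)$ on $[t_k,t_{k+1})$. Since $R\ge1$, we obtain at all times
\begin{equation}\label{path}
w(\hat Z)\le2R,\qquad \|Z-\hat Z\|\le C\sqrt h\,R,\qquad
\|b(Z)-b(\hat Z)\|+\|a(Z)-a(\hat Z)\|\le Ch^{\nu/2}R .
\end{equation}

\begin{lemma}\label{lem:ito}
Let $\varphi\in C^1([0,T]\times\R^d)$. Suppose that $D\varphi$ is locally Lipschitz in $x$ and that $\|D\varphi\|+\|D^2\varphi\|\le Aw$ for a constant $A$. Put $N^\varphi(t)=\int_0^tD\varphi(s,Z)\sigma(\hat Z)\,dW$. Then
\begin{equation}\label{ito}
\eps\,d\varphi(s,Z)=\big[(\eps\partial_s+\LL)\varphi(s,Z)+e(s)\big]ds+\sqrt\eps\,dN^\varphi,
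\qquad |e|\le CAh^{\nu/2}R^2 .
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula gives \eqref{ito} with
\[
e=D\varphi(s,Z)\big(b(\hat Z)-b(Z)\big)+\tfrac12\tr\big[(a(\hat Z)-a(Z))D^2\varphi(s,Z)\big],
\]
and \eqref{path} bounds $e$. To justify the formula, mollify $\varphi$ in $x$. The function and its first derivatives converge locally uniformly, and the second derivatives converge almost everywhere and locally boundedly. This suffices because $Z(s)$ has a density for each $s>0$, an Euler step being conditionally a nondegenerate Gaussian.
\end{proof}

\begin{lemma}\label{lem:good}
There is a constant $K$ such that the event
\[
G_\eps=\Big\{\eps\sup_{t\le T}V(Z(t))+\int_0^TR(s)^2ds<K\Big\}
\]
satisfies $\PP(G_\eps^c)\le2e^{-c/\eps}$. In particular, $G_\eps^c$ is negligible.
\end{lemma}

\begin{proof}
We have $DV(x)=(1+\alpha)(1+\|x\|^2)^{(\alpha-1)/2}x^T$. Hence $\|DV\|\le2w$ and $\|D^2V\|\le C$, and Condition \ref{c:coef} gives $\LL V\le C-\frac\gamma2w^2$. Also $[N^V](t)\le4\lambda_2\int_0^tw(Z)^2ds$. Apply (T1) to $\sqrt\eps N^V$ with $x=1$ and $\rho=\gamma/(8\lambda_2\eps)$. Outside an event of probability at most $e^{-c/\eps}$,
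\[
\sqrt\eps\,N^V(t)\le1+\frac\gamma4\int_0^tw(Z)^2ds\qquad\text{for all }t\le T .
\]
Next, for a large constant $K_0$, Chernoff's bound gives
\[
\PP\Big(\Delta\sum_{t_k\le T}\zeta_k^2>K_0\Big)\le e^{-cK_0/\Delta}\big(\E e^{c\zeta_0^2}\big)^{2T/\Delta}\le e^{-1/\Delta}\le e^{-1/\eps}.
\]
Outside these two events we have $\int_0^tR^2ds\le2\int_0^tw(Z)^2ds+2K_0$, and \eqref{ito} for $\varphi=V$ yields
\[
\eps V(Z(t))+\frac\gamma4\int_0^tw(Z)^2ds\le C+Ch^{\nu/2}\int_0^tw(Z)^2ds,\qquad t\le T .
\]
Since $h\to0$, the last term can be absorbed on the left.
\end{proof}

\section{Averaging results}\label{sec:avg}

In this section $g:[0,T]\times\R^d\to\R$ is continuous, $\pi(g(t,\cdot))=0$ for every $t$, and $g/w^2$ vanishes at infinity, uniformly in $t$. Rather than solve $\LL\varphi=g$, we find a smooth $\varphi$ that satisfies an inequality.

\begin{lemma}\label{lem:HB}
For every $\eta>0$ there is $\varphi\in C_c^\infty([0,T]\times\R^d)$ such that $g\le\LL\varphi+\eta w^2$.
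\end{lemma}

\begin{proof}
Work in the Banach space of continuous functions on $[0,T]\times\R^d$ that vanish as $\|x\|\to\infty$. If the claim fails, the subspace of all functions $\LL\varphi/w^2$ is disjoint from the open convex set
\[
\mathcal O=\{F:\ \sup(g/w^2-F)<\eta\}.
\]
By the Hahn--Banach and Riesz theorems, some finite signed measure $\mu_0$ vanishes on the subspace and is strictly positive on $\mathcal O$. The set $\mathcal O$ is stable under adding nonnegative functions, so $\mu_0\ge0$. Put $\mu=w^{-2}\mu_0$. Then $\mu(\LL\varphi)=0$ for all $\varphi$, and $\mu(g)>0$ because $g/w^2\in\mathcal O$.

Now take $\varphi(t,x)=\chi(t)\varphi_0(x)$ with $\chi\ge0$ smooth. By (T2), the finite measure $\int_{[0,T]}\chi(t)\mu(dt,\cdot)$ is a multiple of $\pi$. As $\chi$ is arbitrary, $\mu$ is the product of its time marginal and $\pi$. Hence $\mu(g)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:avg}
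For every $\eta>0$, the event $\{\|\int_0^\cdot g(s,Z(s))\,ds\|_T\ge\eta\}$ is negligible.
\end{proposition}

\begin{proof}
Take $\varphi$ from Lemma \ref{lem:HB}. On $G_\eps$, formula \eqref{ito} gives, for all $t\le T$,
\[
\int_0^tg(s,Z)\,ds\le\eta K+\int_0^t\LL\varphi(s,Z)\,ds
\le\eta K+C_\varphi(\eps+h^{\nu/2})+\sqrt\eps\,\|N^\varphi\|_T .
\]
Since $[N^\varphi](T)\le C_\varphi$, the event $\{\sqrt\eps\|N^\varphi\|_T\ge\eta\}$ is negligible by (T1). So the left side is at most $\eta(K+2)$ for all $t\le T$, outside a negligible event. The same argument applies to $-g$, and $\eta$ is arbitrary.
\end{proof}

\section{LDP upper and lower bounds -- Theorem \ref{main}}\label{sec:ldp}

\subsection{Martingales with almost deterministic quadratic variation}

\begin{lemma}\label{lem:mart}
Let $N=N_\eps$ be continuous local martingales in $\R^n$ starting at $0$. Suppose that, for some deterministic $\eta_\eps\to0$, almost surely
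\[
\Big\|[N]-\int_0^\cdot M_f\,ds\Big\|_T\le\eta_\eps,\qquad
\|[N](t)-[N](s)\|\le C|t-s|^\theta\quad(s,t\le T).
\]
Then $\sqrt\beta N$ satisfies the LDP with speed $\beta$ and good rate function $I_f$.
\end{lemma}

\begin{proof}
Fix $\ell$. The stochastic integral $\ell(N)=\int_0^T\psi_\ell^TdN$ has quadratic variation $Q=\int_0^T\psi_\ell^T\,d[N]\,\psi_\ell$. Since $\psi_\ell\psi_\ell^T$ has bounded variation, integration by parts gives $|Q-2\Lambda(\ell)|\le C_\ell\eta_\eps$. In particular $Q$ is bounded, so $\E\exp(\ell(N)/\sqrt\beta-Q/(2\beta))=1$. Therefore
\[
\big|\beta\log\E e^{\ell(\sqrt\beta N)/\beta}-\Lambda(\ell)\big|\le C_\ell\eta_\eps\to0 .
\]
The limit $\Lambda$ is a finite quadratic form, and hence is Gateaux differentiable.

It remains to check exponential tightness. For $L\ge1$, let $\mathcal K_L$ consist of the continuous paths from $0$ whose increment over each dyadic interval $[iT2^{-j},(i+1)T2^{-j}]\subset[0,T]$ has norm at most $L2^{-j\theta/4}$. This set is closed, and it is uniformly H\"older by dyadic chaining, so it is compact. Applying (T1) to each coordinate of each increment gives
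\[
\PP(\sqrt\beta N\notin\mathcal K_L)\le2n\sum_{j\ge0}2^j\exp\big(-cL^22^{j\theta/2}/\beta\big)\le Ce^{-cL^2/\beta},
\]
with $C,c$ independent of $L$. Now apply (T3) and Lemma \ref{lem:dual}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $r=\sqrt\eps+h^{\nu/2}$. By \eqref{step}, $r=o(\delta)$.

\medskip\noindent
{\em Step 1: reduction to a martingale.} Define
\[
v(t,x)=\frac1\eps\int_t^{t+\eps}u(s\wedge T,x)\,ds,\qquad N=N^v .
\]
The function $v$ is $C^1$ and inherits the first three bounds of Condition \ref{c:u}. We have $\eps\partial_tv(t,\cdot)=u((t+\eps)\wedge T,\cdot)-u(t,\cdot)$, and $-\LL v$ is the corresponding time average of $f$. So the time regularity of $u$, $Du$ and $f$ gives, for every $t$,
\begin{equation}\label{v}
\eps\|\partial_tv\|\le C\sqrt\eps\,w^2,\qquad \|Dv-Du\|\le C\sqrt\eps\,w,\qquad
\|\LL v+f\|\le C\sqrt\eps\,w^2\ \text{ a.e.}
\end{equation}
Lemma \ref{lem:ito}, applied to each coordinate of $v$, now reads
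\begin{equation}\label{dec}
\eps\,dv(s,Z)=\big[-f(s,Z)+\tilde e(s)\big]ds+\sqrt\eps\,dN,\qquad \|\tilde e\|\le CrR^2 .
\end{equation}
On $G_\eps$ we have $\eps\|v(t,Z(t))\|\le C\eps V(Z(t))^{1/2}\le C\sqrt\eps$. Integrating \eqref{dec} and dividing by $\delta$ gives
\begin{equation}\label{close}
\|\Xi_\eps/\delta-\sqrt\beta N\|_T\le Cr/\delta\to0\qquad\text{on }G_\eps .
\end{equation}

\noindent
{\em Step 2: the quadratic variation.} We have $d[N]=Dv(s,Z)\,a(\hat Z)\,Dv(s,Z)^Tds$. Since $a$ is bounded and $2\theta\le1$, \eqref{path} gives
\[
\|a(\hat Z)-a(Z)\|\le C\min(1,h^{\nu/2}R)\le Ch^{\theta\nu}R^{2\theta}.
\]
Combining this with $\|Dv\|^2\le Cw^{2-2\theta}$ and \eqref{v}, we get
\[
\Big\|\frac{d[N]}{ds}-(Du\,a\,Du^T)(s,Z)\Big\|\le C(h^{\theta\nu}+\sqrt\eps)R^2 .
\]
The integral of the right side tends to $0$ uniformly on $G_\eps$. By Lemma \ref{lem:M}, each entry of $Du\,a\,Du^T-M_f$ is continuous, centered and $O(w^{2-2\theta})$, so Proposition \ref{prop:avg} applies to it. Hence, with $H=[N]-\int_0^\cdot M_f\,ds$, the event $\{\|H\|_T\ge\eta\}$ is negligible for each $\eta>0$. By a diagonal argument, $\{\|H\|_T\ge\eta_\eps\}$ is negligible for some positive $\eta_\eps\to0$.

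\medskip\noindent
{\em Step 3: the LDP.} Let $B$ be an independent Brownian motion in $\R^n$, and set
\begin{gather*}
\tau=T\wedge\inf\Big\{t:\ \|H(t)\|\ge\eta_\eps\ \text{ or }\int_0^tw(Z)^2ds\ge K\Big\},\\
\tilde N(t)=N(t\wedge\tau)+\int_{t\wedge\tau}^tM_f^{1/2}dB .
\end{gather*}
Then $[\tilde N](t)-\int_0^tM_f\,ds=H(t\wedge\tau)$, which has norm at most $\eta_\eps$. For $s<t$, H\"older's inequality gives
\[
\|[\tilde N](t)-[\tilde N](s)\|\le C\int_{s\wedge\tau}^{t\wedge\tau}w(Z(s'))^{2-2\theta}ds'+C(t-s)\le C(t-s)^\theta .
\]
So Lemma \ref{lem:mart} applies to $\tilde N$. The event $\{\tau<T\}$ is negligible by Step 2 and Lemma \ref{lem:good}, and $\tilde N=N$ outside it. By \eqref{close} and (T4), the LDP passes from $\sqrt\beta\tilde N$ to $\Xi_\eps/\delta$.

\medskip\noindent
{\em Step 4: Riemann sums.} In case (B) put $\nu_f=1$, so that $h^{\nu_f/2}=o(\delta)$ by \eqref{step}. In both (A) and (B), Assumption \ref{a:f} and \eqref{path} give
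\[
\|f(s,Z(s))-f(\varrho(s),\hat Z(s))\|\le C\big(\sqrt\Delta+h^{\nu_f/2}\big)R(s)^2 .
\]
Hence $\|\Xi_\eps-\Xi_\eps^R\|_T=o(\delta)$ uniformly on $G_\eps$, and (T4) applies. Case (C) follows from (T4) and Proposition \ref{prop:rough} below. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

It is known that nondegenerate noise makes Riemann sums accurate even for measurable integrands; see \cite{GK,DGL} for estimates on fixed time intervals. We prove the long-time exponential version needed for case (C). The idea is to correct $v$ so that a Gaussian step produces a point value of $f$ rather than a time integral. The correcting kernel comes from the generating function $q/(e^q-1)$ of the Euler--Maclaurin formula.

\begin{proposition}\label{prop:rough}
In case (C) of Theorem \ref{main}, the event $\{\|\Xi_\eps^R-\Xi_\eps\|_T>\eta\delta\}$ is negligible for every $\eta>0$.
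\end{proposition}

\begin{proof}
We may assume $n=1$. We keep $v$ and $r$ from Section \ref{sec:ldp}, and write $\E_k$ for conditional expectation given the past at time $t_k$. For each $t$ we have $|f|=|\LL u|\le Cw^2$ for almost every $x$. Such almost everywhere bounds can be used along $Z$, because its steps have densities.

\medskip\noindent
{\em The corrector.} Let $p$ be the standard normal density on $\R^m$. Let $\kappa$ be the real, even Schwartz function on $\R^m$ whose Fourier transform at $\omega$ is $q/(e^q-1)$, where $q=\|\omega\|^2/2$. Then $\int\kappa=1$. The identity $(e^{-q}-1)\,q/(e^q-1)=-qe^{-q}$ says that $p*\kappa-\kappa=\frac12\tr D^2p$. For $d\times m$ matrices $S$ with $\|S\|\le\sup\|\sigma\|$, define
\[
U(t,x,S)=\int_{\R^m}v(t,x+\sqrt h\,Sz)\,\kappa(z)\,dz .
\]
If $S$ has rank $d$ and $\Gamma$ has density $p$, two integrations by parts give
\begin{equation}\label{exact}
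\E\,U(t,x+\sqrt hS\Gamma,S)-U(t,x,S)=\frac h2\,\E\tr\big[SS^TD^2v(t,x+\sqrt hS\Gamma)\big].
\end{equation}
Moreover, with $w=w(x)$,
\begin{equation}\label{U}
|U-v|+\|\partial_SU\|\le Chw,\qquad \|DU-Dv\|\le C\sqrt h\,w,\qquad |\partial_tU|\le C\eps^{-1/2}w^2 .
\end{equation}
The last bound follows from \eqref{v}. The others follow by expanding $v$ and $Dv$ about $x$, using $\int\kappa=1$, $\int z\kappa(z)\,dz=0$ and $\|D^2v\|\le Cw$.

\medskip\noindent
{\em One step.} Fix $k$ with $t_{k+1}\le T$, and work on the event $A_k=\{w_k^2\le K/\eps\}$. There $hw_k^2\le1$, because $h/\eps\to0$. Write $t=t_k$, $t'=t_{k+1}$, $y=Z(t)$, $y'=Z(t')$ and $S=\sigma(y)$. Then $y'=y+hb(y)+\sqrt hS\Gamma$, with $\Gamma$ standard normal and independent of the past. By \eqref{inc}, for $s\in[t,t']$,
\[
\|Z(s)-y\|\le C\sqrt h\,(1+\zeta_k),\qquad w(Z(s))+\zeta_k\le Cw_k(1+\zeta_k).
\]
Write $Y\simeq Y'$ when $|\E_k(Y-Y')|\le Chrw_k^2$. Then
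\begin{align*}
U(t',y,S)-U(t,y,S)&\simeq0,\\
U(t',y+hb(y),S)-U(t',y,S)&\simeq h\,Dv(t',y')\,b(y),\\
U(t',y',S)-U(t',y+hb(y),S)&\simeq\tfrac h2\tr\big[a(y)D^2v(t',y')\big],\\
U(t',y',\sigma(y'))-U(t',y',S)&\simeq0 .
\end{align*}
The first line uses the bound on $\partial_tU$. The second uses the mean value theorem: between $y$ and $y+hb(y)$, the gradient $DU(t',\cdot,S)$ differs from $Dv(t',y')$ by at most $C\sqrt h\,w_k(1+\zeta_k)^2$. The third is \eqref{exact}. The fourth uses the bound on $\partial_SU$ and the H\"older continuity of $\sigma$.

Put $U_k=U(t_k,Z(t_k),\sigma(Z(t_k)))$. Adding the four lines, and using the H\"older continuity of $a$ and $b$ and then \eqref{v}, we get
\[
U_{k+1}-U_k\simeq h\,\LL v(t',y')\simeq-hf(t',y').
\]
On the other hand, \eqref{dec} gives $v(t',y')-v(t,y)\simeq-\eps^{-1}\int_t^{t'}f(s,Z)\,ds$. Define
\[
\Phi_k=\eps\big(U_k-v(t_k,Z(t_k))\big),\qquad
d_k=1_{A_k}\Big(\Delta f(t',y')-\int_t^{t'}f(s,Z)\,ds+\Phi_{k+1}-\Phi_k\Big).
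\]
By \eqref{U}, $|\Phi_k|\le C\Delta w_k$. Together with the last two relations, this yields
\begin{equation}\label{dk}
|\E_kd_k|\le Cr\Delta w_k^2,\qquad |d_k|\le C\Delta w_k^2(1+\zeta_k)^2 .
\end{equation}

\noindent
{\em Summation.} Fix $L>0$ and let $\rho=L\delta/\eps$. On $A_k$ we have $\rho\Delta w_k^2\le LK\delta h/\eps\to0$. So \eqref{dk}, the Gaussian tail of $\zeta_k$ and the inequality $e^x\le1+x+x^2e^{|x|}$ give
\[
\E_ke^{\pm\rho d_k}\le\exp\big(\rho r'\Delta w_k^2\big),\qquad r'=C(r+L\delta h/\eps)=o(\delta).
\]
Thus $\exp\big(\rho\sum_{k<j}(\pm d_k-r'\Delta w_k^2)\big)$ is a supermartingale in $j$. By the maximal inequality, outside an event of probability at most $2e^{-\rho\eta\delta/2}=2e^{-L\eta/(2\beta)}$,
\[
\Big|\sum_{k<j}d_k\Big|\le\frac{\eta\delta}2+r'\sum_{k<j}\Delta w_k^2\qquad\text{whenever }t_j\le T .
\]
On $G_\eps$, every $A_k$ occurs, and $\sum_{k<j}\Delta w_k^2\le4K$ by \eqref{path}. Also on $G_\eps$, for $s\le T$ with $\varrho(s)=t_j$, the difference $\Xi^R_\eps(s)-\Xi_\eps(s)-\sum_{k<j}d_k$ equals
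\[
\Delta f(0,x_0)-(t_{j+1}-s)f(t_j,Z(t_j))-\int_{t_j}^sf(s',Z(s'))\,ds'+\Phi_0-\Phi_j .
\]
Its absolute value is at most $C\Delta\sup_{s\le T}w(Z(s))^2\le Ch=o(\delta)$. Since $G_\eps^c$ is negligible,
\[
\limsup_{\eps\to0}\beta\log\PP\big(\|\Xi^R_\eps-\Xi_\eps\|_T>\eta\delta\big)\le-L\eta/2 .
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\end{document}
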